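\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title{Cellular divisors, weights and pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Brown's theorem that the motive attached to two
cellular boundary divisors on $\Mbar_{0,n}$ has rank one in its extreme weights
and vanishes in the two adjacent ones. After enlarging one of the divisors, the
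vanishing reduces to the fact that five lines span the second cohomology of the
surface $\Mbar_{0,5}$. The method also shows that the subleading weight is
absent from every generalised cellular integral.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
A convergent period integral on the moduli space $\Mod_{0,n}$ is a linear form
in multiple zeta values of weights up to $\ell=n-3$ \cite{BrENS}. For
irrationality proofs one needs integrals from which some weights are missing.
Two examples are the following:
\begin{enumerate}
\item The triple integrals of Beukers \cite{Beu} are periods of $\Mod_{0,6}$
which involve $1$ and $\zeta(3)$, but not $\zeta(2)$.
\item The five-fold integrals used by Brown and Zudilin \cite{BZ} to approximate
$\zeta(5)$ are periods of $\Mod_{0,8}$ which do not involve $\zeta(4)$.
\end{enumerate}
Both belong to the class of cellular integrals introduced by Brown in \cite{Br},
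where the first is explained by a general vanishing theorem. It concerns the
mixed Tate motives of Goncharov and Manin \cite{GM},
$$m(A,B)=H^{\ell}\big(\Mbar_{0,n}\setminus A,\ B\setminus (A\cap B)\big)\ ,$$
where $A$ and $B$ are boundary divisors. Such a divisor is called
\emph{cellular} if it is the Zariski closure of the boundary of a connected
component of $\Mod_{0,n}(\R)$.

\begin{thm}[{Brown \cite[theorem 11.2]{Br}}]\label{thmMain}
If two cellular divisors $A$ and $B$ on $\Mbar_{0,n}$ do not share an
irreducible component, then
\begin{equation}\label{weights}
\begin{aligned}
\dim \gr^W_0 m(A,B)&=\dim \gr^W_{2\ell}\, m(A,B)=1\ ,\\
\gr^W_2 m(A,B)&=\gr^W_{2\ell-2}\, m(A,B)=0\ .
\end{aligned}
\end{equation}
\end{thm}

For $n=5$ and $n=6$ this determines all the weights of the motives behind
Ap\'ery's approximations to $\zeta(2)$ and $\zeta(3)$. The aim of this note is
to give a simpler proof, valid for every $n$.

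\subsection{Structure of the proof}
By duality it is enough to treat weights $0$ and $2$. Weight $0$ is read off
from the associahedron. For weight $2$, we forget that $A$ is cellular and make
it as large as possible.
\begin{enumerate}
\item Adding a component to $A$ is injective on $\gr^W_2 m(A,B)$. We may
therefore assume that $A$ contains every boundary component which is not in $B$.
\item A stratum of $B$ of dimension $q$ contributes to $m(A,B)$ only in weights
at least $q$, so only curves and surfaces matter. Once the enlarged $A$ is
removed, these are $\A^1$, $\A^2$, and the complement of a pentagon of lines in
$\Mbar_{0,5}$. None of them contributes in weight $2$.
\end{enumerate}

The proof in \cite{Br} computes instead the whole complex formed by the groups
$H^2$ of all closed strata of a cellular divisor. It uses Keel's presentation of
$H^2(\Mbar_{0,n})$ and his formula for its dimension \cite{Keel} to construct
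bases of these groups. The bases are compatible with restriction, and this
splits the complex into summands which can be treated one at a time
\cite[lemmas 11.5 and 11.8]{Br}. None of this is needed here: the only
Picard group which occurs is that of $\Pro^2$ blown up in four points.

\subsection{Cellular integrals}
For $n\geq 7$ the polar divisor of a cellular integrand is in general larger
than a cellular divisor, and theorem \ref{thmMain} does not apply to it. Brown
observed experimentally that the weight $\ell-1$ is nevertheless absent, and
asked for an extension of the theorem which would account for this
\cite[\S11.1]{Br}. Our argument allows one of the two divisors to be arbitrary,
and the extension follows from it by the K\"unneth formula.

\begin{thm}\label{thmIntegrals}
Every convergent generalised cellular integral on $\Mod_{0,n}$ is a period of a
motive $m(A,B)$ which satisfies $(\ref{weights})$. It is therefore a $\Q$-linear
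combination of multiple zeta values of weights at most $\ell$ and different from
$\ell-1$.
\end{thm}

\subsection{Contents}
Section \ref{sectPrelim} lists the standard facts about $\Mbar_{0,n}$ and mixed
Hodge structures that we use. Theorem \ref{thmMain} is proved in section
\ref{sectCell}. Section \ref{sectGen}, which plays no part in that proof,
contains the proof of theorem \ref{thmIntegrals}.

\subsection{Related work}
The use of duality, and of the associahedron in weight $0$, follows \cite{Br}.
So does the observation behind step (1), that a cellular divisor cuts out a cone
on any other boundary component which it meets \cite[lemma 11.6]{Br}. It is
proved again below.

The variety $\Mod^{\delta}_{0,n}$ obtained by removing the enlarged divisor $A$
was introduced in \cite{BrENS}. Dupont and Vallette \cite{DV}, and Alm and
Petersen \cite{AP}, proved that its $k$-th cohomology group is pure of weight
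$2k$. That much deeper theorem would also give step (2), but we do not use it.
For $n=8$ the conclusion of step (2) is recorded in \cite[\S4]{BZ}, where the
subleading weight of the integrals of that paper is also discussed. Tosi
\cite{Tosi} has determined the weights and the values of one particular sequence
of cellular integrals. I know of no earlier proof of theorem \ref{thmIntegrals}
in general.

\section{Moduli spaces: divisors and weights}\label{sectPrelim}

\subsection{Boundary divisors}
Let $S$ be a set with $n\geq 3$ elements. The variety $X=\Mbar_{0,S}$ is smooth,
projective and rational, of dimension $\ell$. Its boundary is a simple normal
crossing divisor with the following description \cite{Knud}.
\begin{enumerate}
\item[(G1)] The components are the divisors $D_V=D_{S\setminus V}$, for
$V\subset S$ with $2\leq |V|\leq n-2$. We call $V$ and $S\setminus V$ the
\emph{sides} of $D_V$.
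\item[(G2)] Two components meet if and only if a side of one is contained in a
side of the other. Components which meet in pairs have a non-empty, irreducible
intersection.
\item[(G3)] Such an intersection is a product $\prod_v \Mbar_{0,S_v}$ over the
vertices of a tree, which has one edge for each of the given components and
carries legs labelled by $S$. The set $S_v$ of branches at $v$ is a partition of
$S$, each block being a single point or a side of one of the given components.
The remaining components which meet the intersection correspond bijectively to
the boundary components of the factors: a splitting of $S_v$ into two sets of
blocks corresponds to the induced splitting of $S$.
\end{enumerate}
A \emph{boundary divisor} is any union of components, possibly empty.

A \emph{dihedral structure} $\delta$ is a labelling of the edges of an
unoriented $n$-gon by $S$. A set of consecutive labels is an \emph{interval}. A
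component is \emph{at finite distance} if its sides are intervals, and \emph{at
infinite distance} otherwise. The union $B_\delta$ of the components at finite
distance is the Zariski closure of the boundary of the real cell on which the
marked points lie in the order $\delta$. Thus the cellular divisors are the
$B_\delta$. We write $A_\infty$ for the union of the components at infinite
distance, and
$$\Mod^{\delta}_{0,n}=X\setminus A_\infty\ .$$
For example, $\Mod^\delta_{0,3}$ is a point and $\Mod^\delta_{0,4}=\A^1$.

\subsection{Weights}
The ranks of the graded pieces of a mixed Tate motive are those of its Hodge
realisation, so we work with rational mixed Hodge structures. We abbreviate
$H^k(U,U\cap B)$ to $H^k(U,B)$.

Let $Y$ be a smooth projective variety of dimension $d$, and let $A,B$ be
divisors without common components whose union has simple normal crossings. For
a set $J$ of components of $B$, let $B_J$ be their intersection, with
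$B_\emptyset=Y$. We need the following general facts \cite{De,PS}.
\begin{enumerate}
\item[(H1)] The functors $\gr^W_j$ are exact. The group $H^q(Y\setminus A)$ has
weights between $q$ and $2q$, and its part of weight $q$ is the image of
$H^q(Y)$.
\item[(H2)] There is a spectral sequence of mixed Hodge structures
$$E_1^{p,q}=\bigoplus_{|J|=p}H^q(B_J\setminus A)\ \Longrightarrow\
H^{p+q}(Y\setminus A,B)\ .$$
\item[(H3)] If $D$ is a further smooth divisor, and $A\cup B\cup D$ has simple
normal crossings, there is an exact Gysin sequence
$$H^{k-2}(D\setminus A,B)(-1)\To H^k(Y\setminus A,B)\To
H^k(Y\setminus (A\cup D),B)\ .$$
\item[(H4)] Poincar\'e duality gives
$H^d(Y\setminus A,B)\cong H^d(Y\setminus B,A)^{\vee}(-d)$.
\end{enumerate}

The \emph{nerve} $\Delta(B)$ is the simplicial complex formed by the sets $J$
with $B_J\neq\emptyset$. Suppose that these $B_J$ are connected, as will always
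be the case by (G2). In weight $0$, only the row $q=0$ of (H2) is non-zero, and
it is the augmented cochain complex of the nerve. Hence
\begin{equation}\label{nerve}
\gr^W_0H^k(Y\setminus A,B)\cong \widetilde H^{k-1}(\Delta(B))\ .
\end{equation}
If $B$ is empty, both sides vanish for $k\neq 0$.

\section{Cellular divisors}\label{sectCell}

\subsection{Statement}
Theorem \ref{thmMain} is trivial for $n=3$, and for $n=4$ any two cellular
divisors share a component. From now on let $n\geq 5$. Throughout this section
we fix a dihedral structure $\delta$ and put $B=B_\delta$.

\begin{prop}\label{propLow}
For every boundary divisor $A\subset A_\infty$,
$$\gr^W_0m(A,B)\cong\Q(0)\qquad\text{and}\qquad \gr^W_2m(A,B)=0\ .$$
\end{prop}

\subsection{Enlarging the divisor $A$}

\begin{lem}\label{lemEnlarge}
Let $A\subset A_\infty$ be a boundary divisor, and let $D$ be a component of
$A_\infty$ which is not in $A$. Then the restriction map
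$\gr^W_2m(A,B)\to\gr^W_2m(A\cup D,B)$ is injective.
\end{lem}

\begin{proof}
By (H3) and $(\ref{nerve})$, the kernel is, up to a twist, a quotient of
$$\gr^W_0H^{\ell-2}(D\setminus A,B)\cong
\widetilde H^{\ell-3}(\Delta(D\cap B))\ .$$
By (G2), the vertices of this nerve are the divisors $D\cap D_Q$, where $Q$ is
an interval with $|Q|\geq2$ contained in a side of $D$.

If there are such intervals, choose a maximal one $P$. Any $Q$ which meets $P$
lies in the same side of $D$, so $P\cup Q$ is an interval in that side, and
$Q\subset P$. Thus every $Q$ is contained in $P$ or in $S\setminus P$. By (G2),
the vertex $P$ can be added to every simplex. The nerve is therefore a cone, and
its reduced cohomology vanishes.

If there are none, the nerve is empty and the two sides of $D$ alternate around
the polygon. Then $n$ is even, so $\ell\geq 3$, and the group again vanishes.
\end{proof}

\subsection{Curves and surfaces}

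\begin{lem}\label{lemMax}
We have $\gr^W_2m(A_\infty,B)=0$.
\end{lem}

\begin{proof}
Write a non-empty $B_J$ as a product, as in (G3). The blocks of each $S_v$ are
intervals, so $S_v$ inherits a dihedral structure, and a union of blocks is an
interval of $S$ exactly when these blocks are consecutive. Hence
$$F=B_J\setminus A_\infty\cong\prod_v\Mod^\delta_{0,|S_v|}\ .$$
The terms of total degree $\ell$ in (H2) are sums of groups $H^q(F)$ with
$q=\ell-|J|=\dim F$. By (H1), weight $2$ can occur only for $q=1$ or $q=2$. Then
$F$ is $\A^1$, $\A^2$ or $\Mod^\delta_{0,5}$, and in the first two cases
$H^q(F)=0$.

In the last case we must show, by (H1), that $H^2(\Mbar_{0,5})$ restricts to
zero on $F$. The surface $\Mbar_{0,5}$ is $\Pro^2$ blown up in four points, so
this group has dimension $5$. With labels in $\Z/5\Z$, the complement of $F$
consists of the five lines $D_{\{i,i+2\}}$. By (G2),
$$D_{\{i,i+2\}}\cdot D_{\{j,j+1\}}=
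\begin{cases}1&\text{if } j=i+3\ ,\\ 0&\text{otherwise}\ .\end{cases}$$
The classes of the five lines are therefore independent, and span
$H^2(\Mbar_{0,5})$. Each of them restricts to zero on $F$.
\end{proof}

\subsection{Proof of proposition \ref{propLow} and theorem \ref{thmMain}}
Add the missing components of $A_\infty$ to $A$ one at a time. By lemma
\ref{lemEnlarge}, $\gr^W_2m(A,B)$ embeds in $\gr^W_2m(A_\infty,B)$, which is
zero by lemma \ref{lemMax}.

By (G2), the nerve of $B$ is the complex of non-crossing diagonals of an
$n$-gon. This complex, dual to the boundary of the associahedron, is a sphere of
dimension $n-4=\ell-1$ \cite{Lee}. So $\gr^W_0m(A,B)\cong\Q(0)$ by
$(\ref{nerve})$, and the proposition is proved.

If $A$ is also cellular, the proposition applies to both $m(A,B)$ and $m(B,A)$.
By (H4), the spaces $\gr^W_{2\ell-j}\,m(A,B)$ and $\gr^W_jm(B,A)$ have the same
dimension. Taking $j=0$ and $j=2$ completes the proof of theorem \ref{thmMain}.
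\qed

\section{Generalised cellular integrals}\label{sectGen}

\subsection{Linked divisors}

\begin{defn}
Two elements of $S$ are \emph{$\delta$-neighbours} if they form an interval for
$\delta$. A boundary component is \emph{$\delta$-linked} if each of its two
sides contains a pair of $\delta$-neighbours.
\end{defn}

The components of $B_\delta$ are $\delta$-linked. Further linked components can
be added to it without affecting the low weights.

\begin{prop}\label{propLinked}
Let $A$ and $B$ be boundary divisors without common components. If $B$ contains
$B_\delta$ and all its components are $\delta$-linked, then
$\gr^W_0m(A,B)\cong\Q(0)$ and $\gr^W_2m(A,B)=0$.
\end{prop}

\begin{proof}
Write $B=B_\delta\cup E$, where $E\subset A_\infty$. The spectral sequence (H2),
formed for the components of $E$ and relative to $B_\delta$, reads
$$E_1^{p,q}=\bigoplus_{|J|=p}H^q(E_J\setminus A,B_\delta)\ \Longrightarrow\
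H^{p+q}(X\setminus A,B)\ .$$
We show that the terms with $p\geq1$ have weights at least $4$. It will follow
that $m(A,B)$ and $m(A,B_\delta)$ agree in weights $0$ and $2$, and proposition
\ref{propLow} applies.

Let $J$ and $E_J$ be non-empty. By (G3) and the K\"unneth formula,
$$H^\bullet(E_J\setminus A,B_\delta)\cong\bigotimes_v H_v\ ,\qquad
H_v=H^\bullet(\Mbar_{0,S_v}\setminus A_v,B_v)\ ,$$
where $A_v$ and $B_v$ are the divisors induced by $A$ and $B_\delta$ on the
factor $v$. The weights of $H_v$ are non-negative. By (H1) and (H2) they are
different from $1$, because closed strata are rational and so have $H^1=0$.

Suppose that $v$ lies on exactly one edge of the tree. Then the legs at $v$ form
a side $V$ of a component of $E$. The set $V$ is not an interval, but it
contains a pair of neighbours. The components of $B_v$ correspond to the
intervals $Q\subset V$ with $|Q|\geq 2$, and there is at least one. As in lemma
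\ref{lemEnlarge}, a maximal one contains or is disjoint from each of the others,
so $\Delta(B_v)$ is a cone. By $(\ref{nerve})$, the weight $0$ does not occur in
$H_v$, whose weights are thus at least $2$. Since $J\neq\emptyset$, the tree has
at least two such vertices, and the tensor product has weights at least $4$.
\end{proof}

\subsection{Poles of the integrands}
We recall the definition from \cite[\S5.1]{Br}. Let $\delta,\delta'$ be dihedral
structures such that $B_\delta$ and $B_{\delta'}$ have no common component. In
particular, no two labels are neighbours for both. Choose an integer $a_{ij}$
for each pair of $\delta$-neighbours and an integer $b_{ij}$ for each pair of
$\delta'$-neighbours, with $\sum_ja_{ij}=\sum_jb_{ij}$ for every $i$. Put
$e_{ij}=a_{ij}$ for the former pairs, $e_{ij}=-b_{ij}-1$ for the latter, and
$e_{ij}=0$ for all other pairs. Then
$$\omega=\pm\prod_{\{i,j\}\subset S}(z_i-z_j)^{e_{ij}}\
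\frac{dz_1\cdots dz_n}{\mathrm{vol}(\mathrm{PGL}_2)}$$
is a regular $\ell$-form on $\Mod_{0,S}$. It is called \emph{convergent} if it
has no pole along $B_\delta$. Its integral over the real cell of $\delta$ is
then a \emph{generalised cellular integral}.

\begin{lem}\label{lemPoles}
If $\omega$ is convergent, every component of its polar divisor is
$\delta'$-linked.
\end{lem}

\begin{proof}
Let $V$ be either side of a boundary component. Place one point of $V$ at $0$,
and two points of $S\setminus V$ at $1$ and $\infty$. Write the other points of
$V$ as $t,tw_1,\ldots,tw_{|V|-2}$. Then $t$, the $w_k$ and the remaining $z_j$
are coordinates at a general point of $D_V$, which has the equation $t=0$.
Counting powers of $t$ gives
\begin{equation}\label{order}
\ord_{D_V}\,\omega=|V|-2+\sum_{\{i,j\}\subset V}e_{ij}\ .
\end{equation}
When $V=\{i,j\}$ is a pair of $\delta$-neighbours, this is $a_{ij}$, so
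convergence forces $a_{ij}\geq0$. Hence $e_{ij}$ can be negative only for
$\delta'$-neighbours. If $(\ref{order})$ is negative, $V$ must contain such a
pair.
\end{proof}

\subsection{Proof of theorem \ref{thmIntegrals}}
Let $B=B_\delta$, and let $A$ be the union of $B_{\delta'}$ and the polar
divisor of $\omega$. These have no common component, and the integral is a
period of $m(A,B)$. Proposition \ref{propLow} applies to $m(A,B)$. By lemma
\ref{lemPoles}, proposition \ref{propLinked} applies to $m(B,A)$, with $\delta'$
in place of $\delta$. Together with (H4), this gives $(\ref{weights})$.

To pass from motives to numbers we use \cite[theorem 8.1]{Br}, a consequence of
\cite{BrMTZ}. It states that the motivic period attached to the integral is a
$\Q$-linear combination of motivic multiple zeta values of weights at most
$\ell$, in which the weight $k$ is absent if $\gr^W_{2k}m(A,B)=0$. (There $A$ is
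the polar divisor itself, but enlarging $A$ changes neither the motivic period
nor the proof.) Take $k=\ell-1$ and apply the period map. \qed

\end{document}
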